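\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\l{\lambda}
\def\o{\omega}
\def\s{\sigma}
\def\t{\tau}
\def\e{\varepsilon}
\def\Ai{{\rm Ai}}
\def\ii{{\rm i}}
\def\G{\mathcal{G}}
\def\K{\mathcal{K}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}

\begin{document}
\title{\bf A short proof of the multi-point limit theorems for the
polynuclear growth model with external sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Imamura and Sasamoto found the equal time multi-point limit laws of the
discrete polynuclear growth model with a source at each edge: the Airy
process, Brownian motion, and the transitions near the GOE$^2$ and $F_0$
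distributions. We give a short proof of these theorems, including the
convergence of the Fredholm series, starting from Johansson's finite time
formula. The analysis reduces to a contour integral in one variable, which
Bernoulli's inequality controls along the whole of a circle, and to a
random walk kernel. The Brownian regime and the stationary point then
follow from monotonicity in the strength of the sources. No analytic
continuation, resolvent or slow decorrelation is needed.

\vspace{3mm}\noindent
[Keywords: polynuclear growth; last passage percolation; Airy process;
Baik--Rains distribution; coupling]
\end{abstract}

\section{Introduction}
A randomly growing interface is roughened by noise in its interior and by
what happens at its boundary. In the one-dimensional
Kardar--Parisi--Zhang class \cite{KPZ}, the polynuclear growth (PNG) model
allows one to follow the competition between the two exactly. For a droplet
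without sources the height at one point has the GUE Tracy--Widom law $F_2$
\cite{TW} in the limit, and the profile converges to the Airy process
\cite{PS,Jo}. With sources at the edges, Baik and Rains \cite{BR} showed
that Gaussian laws and two critical laws, GOE$^2$ and $F_0$, also occur.

The joint law at several points, around any macroscopic position, is the
subject of the three main theorems of Imamura and Sasamoto
\cite[Theorems 3.1, 4.1, 5.1]{IS}. They apply the saddle point method to
Johansson's kernel, treating each position of the poles separately. For the
Brownian regime they continue a resolvent formula beyond its range of
validity and cancel its exponentially large terms. As noted in \cite{BFP},
the bounds needed for the convergence of the determinants are not discussed.

Complete proofs were later given for exponential weights. Corwin, Ferrari
and P\'ech\'e \cite{CFP} analyse the kernel with one source, on the scales
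$N^{1/3}$ and $N^{1/2}$, and reach two sources by slow decorrelation and by
the coupling of Ben Arous and Corwin \cite{BC}. This does not cover the
$F_0$ point. That point was treated by Baik, Ferrari and P\'ech\'e
\cite{BFP}, using analytic continuation, trace class estimates and the
invertibility of an operator; their work also yields a closed formula there.
The recent one-point approach of Emrah, Ferrari and Liu \cite{EFL} again
uses analytic continuation. Kernels with many critical sources are studied
by Borodin and P\'ech\'e \cite{BP} and by Dimitrov \cite{Di}.

Here we prove the three theorems of \cite{IS} from the finite time formula
with which that paper begins. Three observations shorten the argument.
\begin{enumerate}
\item On a suitable circle, Bernoulli's inequality bounds the basic
integrand by a Gaussian. The bound holds on the entire contour and on a
half-line of heights. One application of dominated convergence thus gives
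the Airy limit together with its tail estimate, wherever the critical poles
lie.
\item The effect of changing two sources is at most the sum of the effects
in two models with one source each. So the $F_0$ point follows from the
continuity of the GOE$^2$ transition in its parameter. This replaces the
analytic continuation.
\item In the Brownian regime the height is, with high probability, equal to
that of a stationary model, whose profile is a random walk. No kernel has to
be analysed on the scale $N^{1/2}$.
\end{enumerate}

Several tools are borrowed. The rank one splitting of the kernel is from
\cite{IS}, and the removal of the corner weight is from \cite{BR}. Circular
contours passing near the critical point are standard, see \cite{Jo,BF}.
Writing the height as a maximum of two one-source heights, and comparing
ordered variables through their laws, are ideas of \cite{BC}. A monotone
comparison at a degenerate parameter is used for a half-space model in
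\cite{OZ}. Gaussian fluctuations of stationary models off the
characteristic go back to \cite{FF}, and we derive them from the Burke
property as in \cite{BCS,Se}. Apart from Johansson's formula and the fact
that $F_2(s)\to0$ as $s\to-\infty$, whatever we need from the literature
above is proved below.

Section 2 fixes the model and the scalings. Section 3 treats fixed sources
and contains all the contour estimates. Sections 4 and 5 deduce the
transitions near GOE$^2$ and $F_0$, and Section 6 concludes.

\section{Model and Scaled Height Variables}
Let $0<\a<1$, $\a\le\g_\pm<1/\a$ and $\N=\{0,1,\dots\}$. A geometric
variable with parameter $q$ takes the value $k\in\N$ with probability
$(1-q)q^k$. For $k,l\ge1$ let $w(k,l)$, $w(0,l)$, $w(k,0)$ be independent
geometric variables with parameters $\a^2$, $\a\g_-$, $\a\g_+$ respectively,
and put $w(0,0)=0$. The PNG height starts from $h(r,0)=0$ and evolves by
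\[
 h(r,t)=\max\{h(r-1,t-1),h(r,t-1),h(r+1,t-1)\}+\hat w(r,t),
\]
where $\hat w(k-l,k+l+1)=w(k,l)$ and $\hat w=0$ elsewhere. Let
$G_{\g_-,\g_+}(k,l)$ be the largest total weight of an up-right path from
$(0,0)$ to $(k,l)$. Induction on time gives, for integers $|u|<N$,
\begin{equation}
 h(2u,2N)=h(2u,2N-1)=G_{\g_-,\g_+}(n_+,n_-),\qquad n_\pm=N-1\pm u .
\end{equation}

If $\g_+\g_-<1$ we may instead let $w(0,0)$ be an independent geometric
variable with parameter $\g_+\g_-$. The height is then $h^+=h+w(0,0)$. In
\cite{IS}, $h^+$ is called the original model and $h$ the modified one.

We realize all values of $\g_\pm$ on one probability space by writing each
weight as $\lfloor\log Y/\log q\rfloor$, with one uniform variable $Y$ per
site. Then $G_{\g_-,\g_+}$ is nondecreasing in $\g_-$ and $\g_+$. A path
collects weight from at most one axis, so
\begin{equation}\label{max}
 G_{\g_-,\g_+}=\max\{G_{\g_-,\a},\,G_{\a,\g_+}\}.
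\end{equation}

The limit shape and the scales all come from one function. For $|\b|<1$ and
$\a<z<1/\a$ set
\begin{gather*}
 \mu(\b,z)=(1+\b)\frac{\a}{z-\a}+(1-\b)\frac{\a z}{1-\a z},\\
 d_G(z)^2=\frac{\a z}{(z-\a)^2}+\frac{\a z}{(1-\a z)^2},\qquad
 b(z)=\frac{(z-\a)^2-(1-\a z)^2}{(z-\a)^2+(1-\a z)^2}.
\end{gather*}
Differentiation gives
\begin{equation}\label{dmu}
 z\partial_z\mu(\b,z)=d_G(z)^2\,(b(z)-\b).
\end{equation}
The function $b$ increases from $-1$ to $1$ on $[\a,1/\a]$. Hence
$\mu(\b,\cdot)$ has a strict minimum at $p(\b)=b^{-1}(\b)$. With
$P=\sqrt{1+\b}$, $Q=\sqrt{1-\b}$, $U=P+\a Q$ and $V=Q+\a P$ we have
\begin{equation}\label{p}
 p=\frac UV,\qquad p-\a=\frac{(1-\a^2)P}{V},\qquad
 1-\a p=\frac{(1-\a^2)Q}{V}.
\end{equation}
The scaling constants of \cite{IS} are the even functions
\[
 a(\b)=\frac{2\a(\a+PQ)}{1-\a^2},\qquad
 d(\b)=\frac{\a^{1/3}(UV)^{2/3}}{(1-\a^2)(PQ)^{1/3}},\qquad
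 c(\b)=\frac{(PQ)^{4/3}(UV)^{1/3}}{\a^{1/3}} .
\]
Put also $\kappa(z)=(1-\a^2)z^2/(z-\a)^2$, so that $\kappa>1$ and
$\kappa'<0$ on $(\a,1/\a)$. Substituting \eqref{p}, we find at $z=p(\b)$
\begin{equation}\label{id}
 \mu=a,\qquad (z\partial_z)^2\mu=2d^3,\qquad
 (1+\b)\kappa=a+1+\b,\qquad \frac{p'}{p}=\frac1{cd}.
\end{equation}

Let $\b_-=b(\g_-)$ and $\b_+=b(1/\g_+)$. Thus $\b_-<\b_+$ exactly when
$\g_+\g_-<1$. The curved part of the limit shape is $a(\b)$, and the
straight parts are $a_{G-}=\mu(\b,\g_-)$ and $a_{G+}=\mu(\b,1/\g_+)$. If
$\b_->\b_+$, then
\begin{equation}\label{shock}
 \mu(\b,\g_-)-\mu(\b,1/\g_+)
 =\int_{1/\g_+}^{\g_-}d_G(z)^2(b(z)-\b)\frac{dz}z
\end{equation}
is strictly decreasing in $\b$ and vanishes at a point $\b_c\in(\b_+,\b_-)$.

Fix $\b_0\in(-1,1)$ and write
\[
 \g_0=p(\b_0),\qquad \s=d(\b_0)N^{1/3},\qquad
 \b(\t)=\b_0+c(\b_0)\t N^{-1/3}.
\]
With positions rounded to even integers, the scaled heights are
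\begin{equation}
 H_N(\t)=\frac{h(2\b(\t)N,2N)-a(\b(\t))N}{\s},\qquad
 H^G_N(\b)=\frac{h(2\b N,2N)-\mu(\b,\g_-)N}{d_G(\g_-)N^{1/2}} .
\end{equation}
We define $H_N^+$ in the same way from $h^+$. The reflection $r\to-r$
exchanges $\g_+$ and $\g_-$ and reverses the signs of $\b$ and $\t$. Each
statement about the left source therefore has a mirror image for the right
one, which we do not write out.

\section{Multi-point Fluctuations for Fixed Sources}
Fix $\t_1<\dots<\t_m$ and $s=(s_1,\dots,s_m)\in\R^m$. We write $H_N\le s$
for the event that $H_N(\t_i)\le s_i$ for all $i$. For a kernel $\K$, and
with $\G(\t_i,\xi)=-1_{\xi>s_i}$, put
\begin{equation}\label{fred}
 \det(1+\K\G)=\sum_{k\ge0}\frac{(-1)^k}{k!}\sum_{i_1,\dots,i_k=1}^m
 \int_{s_{i_1}}^\infty\!d\xi_1\cdots\int_{s_{i_k}}^\infty\!d\xi_k\,
 \det\big[\K(\t_{i_l},\xi_l;\t_{i_{l'}},\xi_{l'})\big]_{l,l'=1}^k .
\end{equation}
The extended Airy kernel is
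\[
 \K_2(\t,\xi;\t',\xi')=\Big(\int_0^\infty-1_{\t<\t'}\int_{-\infty}^\infty\Big)
 e^{-\l(\t-\t')}\Ai(\xi+\l)\Ai(\xi'+\l)\,d\l .
\]
We use the classical formulas, valid for $\eta>0$ and ${\rm Re}\,\zeta>0$,
\begin{equation}\label{airy}
 \Ai(\xi)=\frac1{2\pi\ii}\int_{\eta+\ii\R}e^{\zeta^3/3-\xi\zeta}d\zeta,\qquad
 \int_\R e^{\l\zeta}\Ai(\xi+\l)\,d\l=e^{\zeta^3/3-\xi\zeta}.
\end{equation}
For every real $\o$ define
\begin{equation}\label{B}
 B(\xi,\o)=e^{\o^3/3-\xi\o}-\int_0^\infty e^{\o\l}\Ai(\xi+\l)\,d\l .
\end{equation}
For $\o>0$ this equals $\int_0^\infty e^{-\o\l}\Ai(\xi-\l)d\l$, by
\eqref{airy}. Finally let $g_t(\xi)=e^{-\xi^2/2t}/\sqrt{2\pi t}$.

\begin{theorem}\label{T3}\mbox{}

\noindent{\rm(i)} Suppose $\b_-<\b_+$.

{\rm a)} If $\b_-<\b_0<\b_+$, then $\P[H_N\le s]\to\det(1+\K_2\G)$ as
$N\to\infty$.

{\rm b)} If $\b_0=\b_-$, the same holds with the kernel
$\K_2(\t,\xi;\t',\xi')+\Ai(\xi)B(\xi',\t')$.

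{\rm c)} If $-1<\b_1<\dots<\b_m<\b_-$, then
\begin{equation}\label{gauss}
 \lim_{N\to\infty}\P[H_N^G(\b_i)\le s_i\ \forall i]
 =\P[W(\b_--\b_i)\le s_i\ \forall i]=\det(1+\K_G\G).
\end{equation}
Here $W$ is a standard Brownian motion, the $\b_i$ replace the $\t_i$ in
\eqref{fred}, and
\[
 \K_G(\b,\xi;\b',\xi')=g_{\b_--\b}(\xi)-1_{\b<\b'}\,g_{\b'-\b}(\xi-\xi').
\]

\noindent{\rm(ii)} Suppose $\b_->\b_+$. Then \eqref{gauss} holds for
$-1<\b_1<\dots<\b_m<\b_c$.

\noindent{\rm(iii)} Suppose $\b_-=\b_+$.

{\rm a)} Formula \eqref{gauss} holds for $-1<\b_1<\dots<\b_m<\b_-$.

{\rm b)} If $\b_0=\b_-$, then $\P[H_N\le s]$ converges to the limit as
$\o_\pm\to0$ of the expression in Theorem \ref{T5}, and this limit exists.
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item When $\g_+\g_-$ stays below a constant less than $1$, the corner
weight is tight. The limits in (i) and in Theorem \ref{T4} will be seen to
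be continuous in $s$, so they are the same for $h$ and $h^+$.
\item A fixed source with $0\le\g_\pm<\a$ gives the same limits as
$\g_\pm=\a$. Indeed the arguments below apply equally to the value $0$:
it may replace $\a$ in \eqref{max}, formula \eqref{K} extends to it by
continuity, and Lemma \ref{L} includes it. Intermediate values follow by
monotonicity.
\end{enumerate}

\noindent{\bf Proof.}
Parts (i-b) and (iii-b) are special cases of Theorems \ref{T4} and
\ref{T52}. We prove the other parts now.

Our input is Johansson's formula \cite[Theorem 3.14]{Jo}; see also
\cite{OR}. Let $\g_+\g_-<1$, let $-N<u_1<\dots<u_m<N$ and $l_i\ge0$ be
integers, and put $F_u(z)=(1-\a/z)^{n_+}(1-\a z)^{-n_-}$. Then
$\P[h^+(2u_i,2N-1)\le l_i\ \forall i]$ is given by the series \eqref{fred},
with sums over integers $x>l_i$ in place of the integrals, and with kernel
\begin{align}
 K_N(i,x;j,y)={}&\frac1{(2\pi\ii)^2}\oint\frac{dz_1}{z_1}\oint\frac{dz_2}{z_2}\,
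 \frac{f_{i,x}(z_1)}{f_{j,y}(z_2)}\,\frac{z_1}{z_1-z_2}\,
 \frac{(1-\g_-/z_1)(1-\g_+z_2)}{(1-\g_-/z_2)(1-\g_+z_1)}\notag\\
 &-1_{i<j}\,\phi_{ij}(x,y),\qquad\quad
 \phi_{ij}(x,y)=\frac1{2\pi\ii}\oint\frac{f_{i,x}(z)}{f_{j,y}(z)}\frac{dz}z .
 \label{K}
\end{align}
Here $f_{i,x}(z)=z^{-x}F_{u_i}(z)$. The contours are positively oriented
circles about $0$ with $\g_-<|z_2|<|z_1|<1/\g_+$ and $\a<|z|<1/\a$.
(In \cite{Jo} the weights have parameters $a_kb_l$ with $a_k,b_l<1$. One
reduces to this by dividing the $a_k$ and multiplying the $b_l$ by a number
between $\g_-$ and $1/\g_+$.)

Multiplying each $f_{i,x}$ by a nonzero constant conjugates the kernel and
changes no determinant. We take $u_i=\b(\t_i)N+O(1)$ and
$p_i=p(\b(\t_i))$, and from now on normalize
\[
 f_{i,x}(z)=\Big(\frac{p_i}z\Big)^{x}\frac{F_{u_i}(z)}{F_{u_i}(p_i)},\qquad
 x=a(\b(\t_i))N+\s\xi,\qquad y=a(\b(\t_j))N+\s\xi' .
\]
Near $\g_0$ we have $z\partial_z\log f_{i,x}=N\mu(\b(\t_i),z)-x+O(1)$.
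Taylor's formula, with \eqref{dmu} and \eqref{id}, therefore gives
\begin{equation}\label{local}
 f_{i,x}(p_ie^{\zeta/\s})=e^{\zeta^3/3-\xi\zeta+o(1)},\qquad
 p_i=\g_0e^{(\t_i+o(1))/\s},
\end{equation}
uniformly for bounded complex $\zeta$ and all $\xi$.

Define
\[
 I_{i,\g}(x)=\mathop{\rm Res}_{z=0}\frac{f_{i,x}(z)}{z(1-\g z)},\qquad
 I^*_{j,\g}(y)=\mathop{\rm Res}_{z=0}\frac{1}{z(1-\g z)f_{j,y}(1/z)} .
\]
Since $1/F_u(1/z)=F_{-u}(z)$ and $p(-\b)=1/p(\b)$, the function $I^*$ is
just $I$ for the reflected data, in which $1/\g_0$ and $1/p_j$ replace
$\g_0$ and $p_j$. Clearing denominators shows that
\[
 \frac{z_1}{z_1-z_2}\frac{(1-\g_-/z_1)(1-\g_+z_2)}{(1-\g_-/z_2)(1-\g_+z_1)}
 =\frac{z_2}{z_1-z_2}+\frac{1-\g_+\g_-}{(1-\g_+z_1)(1-\g_-/z_2)} .
\]
Expanding the first term on the right in powers of $z_2/z_1$, we obtain
\begin{gather}
 \s K_N=\s\sum_{k\ge1}\Big(\frac{p_j}{p_i}\Big)^kI_{i,0}(x+k)I^*_{j,0}(y+k)
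 -1_{i<j}\,\s\phi_{ij}(x,y)+R_N,\label{split}\\
 R_N=\s(1-\g_+\g_-)\,I_{i,\g_+}(x)\,I^*_{j,\g_-}(y).\notag
\end{gather}

In what follows $\xi$ and $\xi'$ range over a fixed half-line
$[-L,\infty)$. Limits are uniform on its bounded subsets. Bounds hold on
the whole half-line for all large $N$, with constants $C,\e>0$ that do not
depend on $N,\xi,\xi'$.

\begin{center}{\bf proof of (i-a)}\end{center}
\noindent{\bf $\bullet$ The basic integral}

\begin{lemma}\label{L}\mbox{}

\noindent{\rm(a)} Let $\g=0$, or let $\g\in[\a,1/\g_0)$ be fixed. Then
$\s I_{i,\g}(x)\to\Ai(\xi)/(1-\g\g_0)$, and
$|\s I_{i,\g}(x)|\le C_\eta e^{-\eta\xi}$ for every $\eta>0$.

\noindent{\rm(b)} Let $1/\g=p_ie^{(\o+o(1))/\s}$ with $\o\in\R$. Then
$I_{i,\g}(x)\to B(\xi,\o)$, and $|I_{i,\g}(x)|\le C_{\o'}e^{-\o'\xi}$ for
every $\o'<\o$.
\end{lemma}

\noindent{\bf Proof.}
Write $f=f_{i,x}$, $p=p_i$ and $\b=\b(\t_i)$. Fix $\eta>0$, with $\eta>\o$
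in case (b), and put $\rho=pe^{\eta/\s}$. Let $\Gamma$ be the clockwise
circle with centre $1/\a$ that passes through $\rho$. The rational function
$f(z)/(z(1-\g z))$ is $O(z^{-2})$ at infinity and has poles only at $0$,
$1/\a$ and, if $\g\neq0$, at $1/\g$. The last point is inside $\Gamma$ in
case (a) and outside it in case (b). Hence
\begin{equation}\label{res}
 I_{i,\g}(x)=\frac1{2\pi\ii}\int_\Gamma\frac{f(z)}{1-\g z}\frac{dz}z
 +\begin{cases}0&\text{in case (a)},\\ f(1/\g)&\text{in case (b)}.\end{cases}
\end{equation}

Let $z\in\Gamma$ and $v=|z|^2/\rho^2$. As ${\rm Re}\,z\ge\rho$, we have
$v\ge1+|z-\rho|^2/\rho^2$. The quantity $|1-\a z|$ is constant on $\Gamma$,
and $|z-\a|^2-|1-\a z|^2=(1-\a^2)(|z|^2-1)$ for all $z$. Thus
\[
 \frac{|z-\a|^2}{(\rho-\a)^2}=1+\kappa(\rho)(v-1)\le v^{\kappa(\rho)}
\]
by Bernoulli's inequality. Since $f(z)$ is a constant times
$(z-\a)^{n_+}z^{-x-n_+}(1-\a z)^{-n_-}$, it follows that
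\begin{equation}\label{bern}
 |f(z)|\le f(\rho)\,v^{-E/2},\qquad E=x+n_+-n_+\kappa(\rho).
\end{equation}
By \eqref{id}, and because $\kappa'<0$ and $N/\s$ is of order $\s^2$,
\[
 E=(1+\b)N\big(\kappa(p)-\kappa(\rho)\big)+\s\xi+O(1)\ge\e\s^2 .
\]
Parametrize $\Gamma$ by the signed arc length $pt/\s$ from $\rho$, so that
$|z-\rho|\ge2p|t|/(\pi\s)$. As $\Gamma$ is bounded, $\log v\ge\e t^2/\s^2$.
Now \eqref{bern} and \eqref{local} give
\begin{equation}\label{dom}
 |f(z)|\le Ce^{-\eta\xi-\e t^2}\qquad\text{on all of }\Gamma .
\end{equation}

Put $\zeta=\eta+\ii t$. For fixed $t$ we have $z=pe^{(\zeta+o(1))/\s}$, so
$f(z)\to e^{\zeta^3/3-\xi\zeta}$. Also $\s z^{-1}dz/dt\to\ii$, with modulus
at most $1$. In case (a), $|1-\g z|\ge1-\g\rho\ge\e$ and
$1-\g z\to1-\g\g_0$. Both claims follow from \eqref{dom}, dominated
convergence and \eqref{airy}.

In case (b), $\s|1-\g z|\ge\s(\g\rho-1)\ge\e$ and $\s(1-\g z)\to\o-\zeta$.
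So the integral in \eqref{res} is at most $Ce^{-\eta\xi}$ in modulus and
tends to
\[
 -\frac1{2\pi\ii}\int_{\eta+\ii\R}\frac{e^{\zeta^3/3-\xi\zeta}}{\zeta-\o}\,d\zeta
 =-\int_0^\infty e^{\o\l}\Ai(\xi+\l)\,d\l .
\]
By \eqref{local}, the term $f(1/\g)$ tends to $e^{\o^3/3-\xi\o}$ and is at
most $Ce^{-\o'\xi}$. \qed

\medskip
\noindent{\bf $\bullet$ The random walk kernel}

\medskip\noindent
Let $i<j$ and $\eta\in\R$. In the definition of $\phi_{ij}$, integrate over
$z=\g_0e^{\zeta/\s}$ with $\zeta=\eta+\ii t$, $|t|\le\pi\s$. This is a
circle of radius $\rho=\g_0e^{\eta/\s}$, on which
\[
 |1-\a/z|\ge1-\a/\rho,\qquad
 |1-\a z|^2=(1-\a\rho)^2+(\a/\rho)|z-\rho|^2 .
\]
The ratio $f_{i,x}/f_{j,y}$ is a constant times
$z^{y-x}[(1-\a z)(1-\a/z)]^{-(u_j-u_i)}$, and $u_j-u_i\ge\e\s^2$. Its
modulus is therefore at most $e^{-\e t^2}$ times its value at $\rho$. By
\eqref{local},
\begin{equation}\label{phib}
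 |\s\phi_{ij}(x,y)|\le Ce^{-(\eta-\t_i+o(1))\xi-(\t_j-\eta+o(1))\xi'} .
\end{equation}
Taking $\t_i<\eta<\t_j$, we get by dominated convergence
\begin{align}
 \s\phi_{ij}(x,y)&\to\frac1{2\pi}\int_\R
 e^{(\zeta-\t_i)^3/3-\xi(\zeta-\t_i)}\,
 e^{(\t_j-\zeta)^3/3-\xi'(\t_j-\zeta)}\,dt\notag\\
 &=\int_\R e^{-\l(\t_i-\t_j)}\Ai(\xi+\l)\Ai(\xi'+\l)\,d\l .\label{phil}
\end{align}
The equality is Parseval's identity for the Fourier transforms in
\eqref{airy}.

\medskip
\noindent{\bf $\bullet$ The Fredholm series}

\begin{proposition}\label{P}
Let $\g_\pm$ depend on $N$, with $\g_+\g_-<1$ for large $N$. Suppose that
$R_N$ converges to a kernel $\mathcal R(\t_i,\xi;\t_j,\xi')$ continuous in
$\xi,\xi'$, and that for some nonempty open interval $J$
\begin{equation}\label{Rb}
 |R_N|\le C_{\nu,\nu'}\,e^{-(\nu-\t_i)\xi-(\t_j-\nu')\xi'}
 \qquad\text{for all }\nu,\nu'\in J .
\end{equation}
Then $\P[H_N^+\le s]\to\det(1+(\K_2+\mathcal R)\G)$, and the limit is a
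$C^1$ function of $s$.
\end{proposition}

\noindent{\bf Proof.}
The first term of \eqref{split} is a Riemann sum in $\l=k/\s$, in which
$(p_j/p_i)^k=e^{-\l(\t_i-\t_j+o(1))}$. By Lemma \ref{L}(a) it is bounded by
$C_\eta e^{-\eta(\xi+\xi')}$ for every large $\eta$, and it tends to
$\int_0^\infty e^{-\l(\t_i-\t_j)}\Ai(\xi+\l)\Ai(\xi'+\l)d\l$. Together with
\eqref{phil}, this gives $\s K_N\to\K_2+\mathcal R$.

Choose $\nu_1<\dots<\nu_m$ in $J$ and conjugate the kernel by multiplying it
by $e^{(\nu_i-\t_i)\xi-(\nu_j-\t_j)\xi'}$. Each term of \eqref{split} is then
at most $Ce^{-\e(\xi+\xi')}$ in modulus. For the first term take $\eta$
large. For the second use \eqref{phib} with $\nu_i<\eta<\nu_j$. For the
third use \eqref{Rb} with $\nu>\nu_i$ and $\nu'<\nu_j$.

By Hadamard's inequality, the $k\times k$ determinants of $\s K_N$ are at
most $C^kk^{k/2}e^{-\e(\xi_1+\dots+\xi_k)}$. The sums over $x$ are Riemann
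sums of mesh $1/\s$, and $\sum_kC^kk^{k/2}/k!<\infty$. Dominated convergence
gives the limit. The derivative in $s_i$ of the $k$th term of \eqref{fred}
is a sum of boundary integrals. It is continuous and locally bounded by
$kC^kk^{k/2}/k!$, so the limit is $C^1$. \qed

\medskip
In case (i-a) we have $\g_-<\g_0<1/\g_+$. Lemma \ref{L}(a) applies to both
factors of $R_N$ and gives $|R_N|\le C_\eta\s^{-1}e^{-\eta(\xi+\xi')}$.
Proposition \ref{P} with $\mathcal R=0$ and $J=\R$, followed by Remark 1,
proves (i-a).

\begin{center}{\bf proof of (i-c), (ii) and (iii-a)}\end{center}
\noindent{\bf $\bullet$ The stationary model}

\medskip\noindent
For $\a<z<1/\a$, the field $G_{z,1/z}$ has the Burke property: its
increments across the edges of any down-right path are independent and
geometric, with parameter $\a/z$ on horizontal edges and $\a z$ on vertical
ones. We recall the proof. The map
\[
 (X,Y,w)\mapsto\big(w+(X-Y)^+,\ w+(Y-X)^+,\ \min(X,Y)\big)
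\]
is an involution of $\N^3$ that preserves $X+w$ and $Y+w$. So it preserves
the weight $(\a/z)^X(\a z)^Y\a^{2w}$. If $X,Y$ are the increments on the
bottom and left sides of a unit square, and $w$ is the weight at its top
right corner, then the first two outputs are the increments on the top and
right sides. The property holds along the axes, and it follows in general by
adding one square at a time.

Let $S_z(\b)$ be the height $h(2\b N,2N)$ in this model. It is the sum of
$n_+$ increments along a horizontal line and $n_-$ along a vertical line.
Hence
\begin{equation}\label{mom}
 \E S_z(\b)=\mu(\b,z)N+O(1),\qquad {\rm Var}\,S_z(\b)=O(N).
\end{equation}
Moreover $u\mapsto h(2u,2N)$ is a random walk with step variance $d_G(z)^2$.

Take $z=\g_-$ and put $X_N=N^{-1/2}(S_{\g_-}(\b_-)-a(\b_-)N)$. Since
$\mu(\b_-,\g_-)=a(\b_-)$, \eqref{mom} shows that $\E X_N\to0$ and that $X_N$
is bounded in $L^2$. We have $G_{\g_-,1/\g_-}\ge G_{\a,\a}$. So (i-a) for
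$\g_\pm=\a$ and $m=1$, together with $F_2(-\infty)=0$, shows that the
negative part $X_N^-$ tends to $0$ in probability, and hence in $L^1$. Thus
$\E|X_N|=\E X_N+2\E X_N^-\to0$. The central limit theorem for the walk, read
leftwards from $\b_-$, now gives the first equality in \eqref{gauss} when
$\g_+\g_-=1$.

\medskip
\noindent{\bf $\bullet$ Other values of $\g_+$}

\medskip\noindent
Let $\b$ be one of the $\b_i$; in every case $\b<\b_-$. Put $z=p(\b)$ if
$\g_+\g_-<1$, and $z=1/\g_+$ if $\g_+\g_->1$. By \eqref{dmu} in the first
case and \eqref{shock} in the second,
\[
 \a<z\le\min(\g_-,1/\g_+),\qquad \mu(\b,z)<\mu(\b,\g_-).
\]
By monotonicity and \eqref{mom}, with probability tending to one we have, at
the lattice point corresponding to $\b$,
\[
 \max\{G_{\a,\g_+},\,G_{\a,1/\g_-}\}\le G_{z,1/z}<G_{\g_-,1/\g_-}.
\]
On this event, two applications of \eqref{max} give
$G_{\g_-,1/\g_-}=G_{\g_-,\a}=G_{\g_-,\g_+}$. The limit is therefore the same
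as in the stationary model.

\medskip
\noindent{\bf $\bullet$ The determinant of $\K_G$}

\medskip\noindent
Order the points of a $k\times k$ determinant so that $i_1\le\dots\le i_k$.
Its entries are $e_l-T_{ll'}$, where $e_l=g_{\b_--\b_{i_l}}(\xi_l)$ and $T$
is strictly upper triangular. Subtract the first column from the others and
expand along the last row. The result is $e_kT_{12}T_{23}\cdots T_{k-1,k}$.
This vanishes if two of the $i_l$ coincide, and otherwise it is the joint
density of the variables $W(\b_--\b_{i_l})$. So \eqref{fred} is the
inclusion--exclusion formula for the middle term of \eqref{gauss}. \qed

\section{Transition near the GOE$^2$ Point}
We now let the left source approach its critical value.

\begin{theorem}\label{T4}
Fix $\g_+\in[\a,1/\g_0)$ and $\o\in\R$, and let $\g_-=\g_0(1-\o/\s)$. Then
$\P[H_N\le s]\to\det(1+\K\G)$, where
\begin{equation}
 \K(\t,\xi;\t',\xi')=\K_2(\t,\xi;\t',\xi')+\Ai(\xi)\,B(\xi',\o+\t').
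\end{equation}
The limit is continuous in $\o$.
\end{theorem}

\noindent{\bf Remark.}
The two expressions for $B$ given at \eqref{B} correspond to the two cases
in \cite[Theorem 4.1]{IS}. For $\o+\t'<0$ the exponent is printed there with
$(\o^3+\t'^3)/3$. The proof shows that it should be $(\o+\t')^3/3$. The same
correction applies to \cite[Theorem 5.1]{IS}.

\medskip\noindent{\bf Proof.}
By \eqref{local}, $1/\g_-=p_j^{-1}e^{(\o+\t_j+o(1))/\s}$. Apply Lemma
\ref{L}(b) to $I^*_{j,\g_-}$ and Lemma \ref{L}(a) to $I_{i,\g_+}$. As
$1-\g_+\g_-\to1-\g_+\g_0>0$, we get $R_N\to\Ai(\xi)B(\xi',\o+\t_j)$, and
\eqref{Rb} holds with $J=(-\o,\infty)$. Proposition \ref{P} and Remark 1
after Theorem \ref{T3} give the limit.

By \eqref{B}, $B(\xi,\o)$ is continuous in $\o$, and
$|B(\xi,\o)|\le Ce^{-\o'\xi}$ uniformly for $\o$ in compact subsets of
$(\o',\infty)$. The domination of the limiting series in Proposition \ref{P}
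is therefore locally uniform in $\o$, which proves the continuity. \qed

\section{Transition near the $F_0$ Point}
In this section both sources are critical:
\begin{equation}
 \g_-=\g_0(1-\o_-/\s),\qquad \g_+=\g_0^{-1}(1-\o_+/\s),
\end{equation}
with $\o_\pm\in\R$ fixed. The corner weight is no longer negligible, and the
results concern $h$.

\subsection{Limiting Distribution}
\begin{theorem}\label{T5}
If $\o_++\o_->0$, then $\P[H_N\le s]$ converges to
\begin{equation}
 \Phi(\o_+,\o_-)=\Big(1+\frac1{\o_++\o_-}\sum_{i=1}^m
 \frac{\partial}{\partial s_i}\Big)\det(1+\K\G),
\end{equation}
where
\[
 \K(\t,\xi;\t',\xi')=\K_2(\t,\xi;\t',\xi')
 +(\o_++\o_-)\,B(\xi,\o_+-\t)\,B(\xi',\o_-+\t').
\]
\end{theorem}

\noindent{\bf Proof.}
Put $q=\g_+\g_-$ and $\theta=\o_++\o_-$, so that $\s(1-q)\to\theta$. Lemma
\ref{L}(b) applies to $I_{i,\g_+}$ with parameter $\o_+-\t_i$, and to
$I^*_{j,\g_-}$ with parameter $\o_-+\t_j$. Proposition \ref{P} with
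$J=(-\o_-,\o_+)$ shows that $D_N(s)=\P[H_N^+\le s]$ tends to the $C^1$
function $D(s)=\det(1+\K\G)$. The convergence is locally uniform because
$D_N$ is monotone.

It remains to remove the corner weight $w=w(0,0)$. Adding a scalar to $s$
will mean adding it to every coordinate. Since $w$ is memoryless and
independent of $H_N$, for each integer $k\ge1$
\[
 D_N(s)-q^kD_N(s-k/\s)=\P[w<k,\ H_N\le s-w/\s].
\]
The right side lies between $(1-q^k)\P[H_N\le s-k/\s]$ and
$(1-q^k)\P[H_N\le s]$. Use this at $s$ and at $s+k/\s$, with
$k=\lfloor\delta\s\rfloor$ and $\delta>0$. Every limit point of
$\P[H_N\le s]$ then lies between
\[
 \frac{D(s)-e^{-\theta\delta}D(s-\delta)}{1-e^{-\theta\delta}}
 \qquad\text{and}\qquad
 \frac{D(s+\delta)-e^{-\theta\delta}D(s)}{1-e^{-\theta\delta}} .
\]
Both expressions tend to $\Phi(\o_+,\o_-)$ as $\delta\to0$. \qed

\subsection{The Stationary Case}
When $\o_++\o_-=0$ the formula above degenerates. We show that one may
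nevertheless pass to the limit in it. The case $\o_\pm=0$ is Theorem
\ref{T3} (iii-b).

\begin{theorem}\label{T52}
If $\o_++\o_-=0$, then the following limits exist and are equal:
\begin{equation}
 \lim_{N\to\infty}\P[H_N\le s]
 =\lim_{\substack{\o'_\pm\to\o_\pm\\ \o'_++\o'_->0}}\Phi(\o'_+,\o'_-).
\end{equation}
\end{theorem}

\noindent{\bf Remark.}
The right side does not involve $\b_0$. For $m=1$ and $\t_1=\o_\pm=0$ it is
thus the law found at $\b_0=0$ in \cite{BR}, namely $F_0$.

\medskip\noindent{\bf Proof.}
Let $A_-(\o_-)$ be the event $H_N\le s$ for the model with sources
$(\g_-,\a)$, and let $A_+(\o_+)$ be that event for the sources $(\a,\g_+)$.
By \eqref{max}, the event $H_N\le s$ for the sources $(\g_-,\g_+)$ is
$A_+(\o_+)\cap A_-(\o_-)$. Each of the families $A_\pm(\cdot)$ is nested.
The probability of a symmetric difference within a family is therefore a
difference of probabilities, and
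\[
 \big|\P[A_+(\o_+)\cap A_-(\o_-)]-\P[A_+(\o'_+)\cap A_-(\o'_-)]\big|
 \le\sum_\pm\big|\P[A_\pm(\o_\pm)]-\P[A_\pm(\o'_\pm)]\big| .
\]
By Theorem \ref{T4} and its mirror image, $\P[A_\pm(\o)]$ tends to a
continuous function $\Psi_\pm(\o)$. Let $\ell$ be any limit point of
$\P[H_N\le s]$. For $\o'_++\o'_->0$, Theorem \ref{T5} gives
\[
 |\ell-\Phi(\o'_+,\o'_-)|\le\sum_\pm|\Psi_\pm(\o_\pm)-\Psi_\pm(\o'_\pm)| .
\]
The right side tends to $0$ as $\o'_\pm\to\o_\pm$. Hence
$\Phi(\o'_+,\o'_-)\to\ell$, and in particular $\ell$ is unique. \qed

\section{Conclusion}
We have proved the three multi-point theorems of \cite{IS}, at every
macroscopic position, with the exponent corrected as in Section 4. The
analytic work is the bound \eqref{bern} and its easier counterpart for the
random walk kernel. The Airy, GOE$^2$ and $F_0$ kernels differ only in
whether none, one or both of the source poles contribute the extra term in
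\eqref{res}. Where the determinantal formula fails, that is for
$\g_+\g_-\ge1$, the identity \eqref{max} reduces the problem to a random
walk or to models with one source.

We have not revisited the supplementary results of \cite{IS}: the Painlev\'e
representations, the one-point law at $\b_c$, and the remark on
$\o_++\o_-<0$. At the stationary point the law is obtained, as in \cite{IS},
as a limit of explicit expressions. For closed forms see \cite{BFP,EFL}.

\end{document}
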